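# A short proof of the orbifold Bogomolov–Gieseker inequality on Kähler varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the orbifold Bogomolov–Gieseker inequality, with its equality case, for stable sheaves on compact Kähler varieties with quotient singularities in codimension two. We show that the Hermite–Einstein metric of the given Kähler form already computes the orbifold discriminant, although it is not known to be an orbifold metric. Once this metric exists, the analysis needs only the maximum principle, Stokes' theorem and the Cauchy–Schwarz inequality.

## 1. Introduction

As in [GP26], $X$ is a normal, connected, compact complex space of dimension $n\ge2$. It carries a Kähler form $\omega$, which is locally the restriction of a Kähler form under an embedding in Euclidean space.

**Theorem A.** *Let $\mathcal F$ be an $\omega$-stable reflexive sheaf of rank $r$ on $X$. Let $Z\subset X$ be a closed analytic set of codimension at least three such that $X\setminus Z$ has quotient singularities and $\mathcal F|_{X\setminus Z}$ is an orbibundle. Then the orbifold discriminant $\Delta(\mathcal F)=2rc_2(\mathcal F)-(r-1)c_1(\mathcal F)^2$ satisfies*
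$$\Delta(\mathcal F)\cdot[\omega]^{n-2}\ge0 .$$
*Moreover, the following are equivalent:*

1. *Equality holds.*
2. *$\mathcal F|_{X_{\rm reg}}$ is locally free, and its projectivization comes from a representation $\pi_1(X_{\rm reg})\to \mathrm{PU}(r)$.*
3. *$\mathcal F|_{X_{\rm reg}}$ is locally free, and its projectivization comes from a representation $\pi_1(X_{\rm reg})\to \mathrm{PGL}_r(\mathbb C)$.*

### Previous results

For smooth $X$, the theorem follows from the work of Lübke, Donaldson, Uhlenbeck–Yau and Bando–Siu; see [Ko87, BS94]. For singular Kähler spaces there are two approaches.

The first uses the orbifold modifications of Ou and Kollár–Ou [Ou24, KO25]. It gives the inequality [Ou24, Ou25] and its extensions to Higgs sheaves and mixed polarizations [ZZZ25, IJZ26]. Fu and Ou [FO25] treat the equality case by adding uniform estimates for degenerating orbifold Kähler metrics.

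The second is due to Guenancia and Păun, first for threefolds [GP25] and then in the generality above [GP26, Theorem A]. They replace $\omega$ by a hybrid metric, smooth near $Z$ and of orbifold type away from $Z$. They then prove a Stokes formula for the corresponding Hermite–Einstein metric.

### The input

We use one deep result, the Donaldson–Uhlenbeck–Yau theorem for normal varieties. It is due to Chen [Ch25, Theorem 1.1] and, in the form below, to Cao, Graf, Naumann, Păun, Peternell and Wu [C+23, Theorem 1.2].

**Existence theorem.** *Let $\mathcal F$ be an $\omega$-stable reflexive sheaf on $X$. Let $Y$ be the set where $X$ is singular or $\mathcal F$ is not locally free. There is a smooth Hermitian metric $h$ on $\mathcal F|_{X\setminus Y}$, with curvature $\Theta_h$, such that:*

- **(H1)** *$i\Lambda_\omega\Theta_h$ is a constant multiple of the identity.*
- **(H2)** *$\int_{X\setminus Y}|\Theta_h|^2\,\omega^n<\infty$.*
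- **(H3)** *Near a point of $Y$, local sections of $\mathcal F$ and $\mathcal F^*$ have norm $O(|g|^{-N})$ for some $N$, where $g=(g_j)$ generates the ideal of $Y$.*

In [C+23], (H3) takes the form $C^{-1}|g|^{2N}h_0\le h\le Ch_0$. There $h_0$ is locally comparable to the quotient metric of a surjection $\mathcal O^q\to\mathcal F$. Sections of $\mathcal F$ and of $\mathcal F^*\subset\mathcal O^q$ are locally bounded for $h_0$, which gives our version.

This theorem involves no orbifold structure. The proof in [GP26] starts from its harder variant for the hybrid metric.

### What is new

Theorem A is known. The proof is new, and so, to our knowledge, is the identity on which it rests. Put $X_0=X_{\rm reg}\setminus Z$ and $E=\mathcal End\,\mathcal F$. Let $D$ be the Chern connection of the metric induced by $h$ on $E|_{X_0}$, and let $\Theta$ be its curvature. By (H1) and (H2),
$$\Lambda_\omega\Theta=0,\qquad \Theta\in L^2 .$$

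**Theorem B.** *Under the hypotheses of Theorem A,*
$$\Delta(\mathcal F)\cdot[\omega]^{n-2}=\frac{1}{8\pi^2\,n(n-1)}\int_{X_0}|\Theta|^2\,\omega^n .$$

Chen [Ch25] proves such a formula for isolated singularities in dimension at least three, and asks when it holds. The authors of [C+23] bound $h$ at quotient singularities. They remark that without higher-order estimates this is not enough to evaluate orbifold Chern classes, and they introduce the hybrid metric for that reason.

We show that higher-order estimates are unnecessary. We compare $D$ with a connection glued from local *flat holomorphic* connections. The terms that could fail to be square integrable then have type $(2,0)$, and such forms are easy to control. This lets us keep $\omega$, which simplifies each step.

| Step | [GP26], using [GP25] | Here |
|---|---|---|
| Kähler metric | hybrid metric, with orbifold regularity of $h$ | the given $\omega$ |
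| Bound on $h$ | Harnack inequality from Green function estimates | maximum principle |
| Stokes in codimension two | log-log cutoffs and weighted integral estimates | one cutoff on a tube of volume $O(\varepsilon^4)$ |
| Stokes across $Z$ | induction over a stratification | one linear projection |

No result of [GP25] or [GP26] is used, and neither is any orbifold modification.

Two ideas are borrowed. Estimating the connection matrix by the Bochner formula and integration by parts comes from [GP25]. The argument of Section 5 is the one behind Federer's support theorem [Fe69, 4.1.20].

## 2. Orbifold Chern numbers

Each point of $X\setminus Z$ is the centre of a chart $p:V\to V/G$. Here $V$ is a neighbourhood of $0\in\mathbb C^n$, and $G\subset\mathrm U(n)$ is a finite group without reflections. The map $p$ is unramified exactly over the regular points [Pr67]. The orbibundle hypothesis says that $(p^*\mathcal F)^{**}$ is locally free. On a chart, $E$ denotes the endomorphism bundle of this sheaf.

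A form on $X_{\rm reg}$ is *smooth* if, near each point of $X$, it is the restriction of a smooth form under a local embedding. It is *orbifold-smooth* if its pull-backs extend smoothly to the charts. Smooth forms are orbifold-smooth and locally bounded with respect to $\omega$.

All norms are taken with respect to $\omega$ and $h$, also on the charts, and all integrals omit the singular set and $Z$. Powers of forms are wedge powers.

Let $Z_1\subset X\setminus Z$ be the set of points whose group $G$ has a fixed space of codimension at least three. Its preimage in a chart is the union of those fixed spaces of subgroups that have codimension at least three. So $Z_1$ is analytic in $X\setminus Z$. Put
$$Z'=Z\cup Z_1,\qquad M=X\setminus Z'.$$
Then $M_{\rm reg}=X_0$. The set $Z'$ is compact and is a countable union of manifolds of real dimension at most $2n-6$.

The compactly supported cohomology of $Z$ and of $Z_1$ vanishes in degrees at least $2n-5$. Extension by zero therefore gives isomorphisms
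$$H^{2n-4}_c(M,\mathbb R)\cong H^{2n-4}_c(X\setminus Z,\mathbb R)\cong H^{2n-4}(X,\mathbb R).$$
By definition [GK20], $\Delta(\mathcal F)\cdot[\omega]^{n-2}$ is the pairing of the orbifold class $\Delta(\mathcal F)=-\mathrm{ch}_2(E)$ with the compactly supported lift of $[\omega]^{n-2}$.

We express this in terms of forms. Smooth forms make up a complex $\mathcal A^\bullet$ of fine sheaves. For each open $W\subset X$, the inclusion $\mathbb R\to\mathcal A^\bullet$ thus induces a map
$$H^k_c(W,\mathbb R)\longrightarrow \mathbb H^k_c(W,\mathcal A^\bullet)=H^k\big(\Gamma_c(W,\mathcal A^\bullet)\big).$$
These maps respect products and extension by zero. For $W=X$, the map sends $[\omega]$ to the class of the form $\omega$, by the Čech definition of $[\omega]$ through local potentials. For $W=M$, its composite with the inclusion into orbifold-smooth forms is the orbifold de Rham isomorphism.

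Hence the lift of $[\omega]^{n-2}$ is represented by a closed smooth form $\Omega$ with compact support in $M$, and there is a smooth form $\gamma$ on $X$ such that
$$\omega^{n-2}=\Omega+d\gamma,\qquad 8\pi^2\,\Delta(\mathcal F)\cdot[\omega]^{n-2}=\int\operatorname{tr}(\Theta_0^2)\wedge\Omega. \tag{1}$$
Here $\Theta_0$ is the curvature of *any* orbifold-smooth connection on $E|_M$, unitary or not. If $n=2$, then $M=X$, $\Omega=1$ and $\gamma=0$.

## 3. Estimates near a singular point of $M$

Fix a singular point $x\in M$. The fixed space of its group $G$ has codimension exactly two. So $G$ acts on $\mathbb C^{n-2}\times\mathbb C^2$ through the second factor, and it acts freely on $\mathbb C^2\setminus\{0\}$. Invariant polynomials embed $S=\mathbb C^2/G$ in some $\mathbb C^m$, with the singular point at $0$. After rescaling the coordinates,
$$U=\{(z,w)\in\mathbb C^{n-2}\times S:\ |z|<1,\ |w|<1\}$$
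is a relatively compact neighbourhood of $x$ in $M$, as small as we wish. Its singular set is $\{w=0\}$. On $U_{\rm reg}$, the form $\omega$ is uniformly equivalent to the metric induced from $\mathbb C^{n-2}\times\mathbb C^m$. We compute on the finite unramified cover $V_0=p^{-1}(U_{\rm reg})$.

Let $T_\varepsilon=\{|w|\le\varepsilon\}$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $\chi_\varepsilon=\chi(|w|/\varepsilon)$. Then
$$\operatorname{vol}(T_\varepsilon)\le C\varepsilon^4,\qquad |d\chi_\varepsilon|\le C\varepsilon^{-1}\mathbf 1_{T_{2\varepsilon}}. \tag{2}$$
The volume bound follows from Lelong's theorem that $\varepsilon^{-4}\operatorname{vol}(S\cap\{|w|\le\varepsilon\})$ is nondecreasing in $\varepsilon$.

We also use the pointwise identity
$$|\beta|^2\,\omega^n=c_n\,\beta\wedge\bar\beta\wedge\omega^{n-2}\qquad\text{for $\beta$ of type }(2,0), \tag{3}$$
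where $c_n>0$ depends only on $n$.

**Lemma 1.** *Let $(e_j)$ be a holomorphic frame of $E$ near the origin of the chart. Let $H$ be its Gram matrix, and let $A$ be the connection matrix of $D$ in this frame. Over some neighbourhood of $x$:*

- **(a)** *$H$ and $H^{-1}$ are bounded.*
- **(b)** *$\|A\|_{L^2(T_\varepsilon)}\le C\varepsilon$. In particular, $A\in L^2$.*
- **(c)** *$A\wedge A\in L^2$.*

*Proof.* Put $\square=i\Lambda_\omega\partial\bar\partial$ and $f=\operatorname{tr}H=\sum|e_j|^2$. Since $\Lambda_\omega\Theta=0$, the Bochner formula and the Cauchy–Schwarz inequality give
$$\square f=\sum|De_j|^2,\qquad \square\log f\ge0. \tag{4}$$

**(a)** The cokernel of $p^*\mathcal F\to(p^*\mathcal F)^{**}$ is supported on $\{w=0\}$, so a power of each coordinate of $w$ annihilates it. The same holds for $\mathcal F^*$. By (H3), sections of $E$ on the chart therefore grow at most polynomially in $|w|^{-1}$. After shrinking $U$, there is $N>0$ such that
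$$f\le C|w|^{-2N}\quad\text{over }\overline U\setminus\{w=0\}. \tag{5}$$

We now construct two barriers. The form $i\partial\bar\partial\log|w|^2$ is semipositive. On vectors $(0,\xi)$ with $\xi\perp w$, it equals $|w|^{-2}\,i\partial\bar\partial|w|^2$. The tangent space $T_wS$ has complex dimension two, so it contains such a $\xi\ne0$. Hence, for some $c>0$,
$$\square\log|w|^2\ge c|w|^{-2}.$$
We also have $\big|\partial\log|w|^2\big|^2\le C|w|^{-2}$. So for small $\delta>0$,
$$\square|w|^{-2\delta}\le\delta\,(C\delta-c)\,|w|^{-2\delta-2}\le0 .$$

Next put $\sigma=1-|z|^2$ and $q=|w|^2+\kappa\sigma^2$. For positive functions $s,t$ we have
$$(s+t)\,\square\log(s+t)\ge s\,\square\log s+t\,\square\log t,$$
by the identity $s\,\square\log s=\square s-|\partial s|^2/s$ and Cauchy–Schwarz. So for small $\kappa>0$,
$$q\,\square\log q\ \ge\ c+2\kappa\big(\sigma\,\square\sigma-|\partial\sigma|^2\big)\ \ge\ 0 .$$

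It follows that for each $\tau>0$ the function
$$v_\tau=\log f+N\log q-\tau|w|^{-2\delta}$$
is subharmonic on $V_0$. By (5), it tends uniformly to $-\infty$ as $w\to0$. On the rest of the boundary we have $|z|=1$ or $|w|=1$, and hence $q\le(1+\kappa)|w|^2$. So (5) gives $v_\tau\le C$ there, with $C$ independent of $\tau$.

Apply the maximum principle and let $\tau\to0$. We get $f\le Cq^{-N}$, so $f$ is bounded on $\{|z|\le3/4\}$. The same argument for the dual frame of $E^*\cong E$ bounds $\operatorname{tr}H^{-1}$.

**(b)** By (a), the $h$-norm is equivalent to the matrix norm in our frame. So (4) gives $|A|^2\le C\,\square f$.

Choose a smooth function $\psi\ge0$ on $\mathbb C^{n-2}\times\mathbb C^m$ with compact support in $\{|z|<3/4,\ 1/2<|w|<3\}$, equal to $1$ on $\{|z|\le1/2,\ 1\le|w|\le2\}$. For small $\varepsilon$, the function $\psi_\varepsilon=\psi(z,w/\varepsilon)$ has compact support in $V_0$. Since $\partial\bar\partial$ commutes with restriction, $|\square\psi_\varepsilon|\le C\varepsilon^{-2}$. By (a) and (2),
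$$\int\psi_\varepsilon|A|^2\,\omega^n\le C\int\psi_\varepsilon\,\square f\ \omega^n=C\int f\,\square\psi_\varepsilon\ \omega^n\le C\varepsilon^2 .$$
Summing over the scales $\varepsilon/2,\varepsilon/4,\dots$ gives (b) on $\{|z|\le1/2\}$.

**(c)** Let $\alpha$ be a smooth $(1,0)$-form with compact support in $V_0$. Stokes' theorem gives
$$0=\int d\alpha\wedge\overline{d\alpha}\wedge\omega^{n-2}=\int\big(\partial\alpha\wedge\overline{\partial\alpha}+\bar\partial\alpha\wedge\overline{\bar\partial\alpha}\,\big)\wedge\omega^{n-2}.$$
By (3), $\|\partial\alpha\|_{L^2}\le C\|\bar\partial\alpha\|_{L^2}$, with $C$ depending only on $n$.

Apply this to the entries of $\zeta\chi_\varepsilon A$, where $\zeta$ is a smooth cutoff with small support, equal to $1$ near $x$. For a Chern connection, $\bar\partial A=\Theta$ and $\partial A=-A\wedge A$. Hence
$$\|\zeta\chi_\varepsilon\,A\wedge A\|_{L^2}\le C\|\Theta\|_{L^2}+C\,\big\|\,|d(\zeta\chi_\varepsilon)|\,|A|\,\big\|_{L^2}.$$
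By (2) and (b), the right side is bounded as $\varepsilon\to0$. Fatou's lemma gives (c). ∎

## 4. Comparison with an orbifold connection

Near the centre of any chart, $E$ has a holomorphic frame whose linear span is $G$-stable. To find one, average over $G$ a linear section of the evaluation map from germs at $0$ to the fibre. Declaring this frame parallel defines a $G$-invariant flat holomorphic connection.

We thus obtain a locally finite cover $(U_i)$ of $M$ and flat holomorphic orbifold connections $D_i$ on $E|_{U_i}$. Let $(\rho_i)$ be a subordinate partition of unity. We take it smooth, not merely orbifold-smooth, so that each $|d\rho_i|$ is locally bounded. Then
$$D_0=\sum\rho_iD_i$$
is an orbifold-smooth connection. Let $\Theta_0$ be its curvature.

**Lemma 2.** *For every closed smooth $(2n-4)$-form $\eta$ with compact support in $M$,*
$$\int\operatorname{tr}(\Theta^2)\wedge\eta=\int\operatorname{tr}(\Theta_0^2)\wedge\eta .$$

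*Proof.* On the regular locus, put $a_i=D-D_i$ and $a=D-D_0=\sum\rho_ia_i$. We have $\Theta_0=\Theta-Da+a^2$. Since $D_i$ is flat, $Da_i=\Theta+a_i^2$. Together with $\sum\rho_i=1$, this gives
$$a^2=\sum_i\rho_ia_i^2-\frac12\sum_{i,j}\rho_i\rho_j(a_i-a_j)^2,\qquad \Theta_0=a^2-\sum_i\rho_ia_i^2-\sum_i d\rho_i\wedge a_i. \tag{6}$$

Work near a singular point $x\in M$. Only finitely many indices contribute, and each satisfies $x\in U_i$. In a $D_i$-parallel frame, $a_i$ is the connection matrix of $D$. By Lemma 1, $\|a_i\|_{L^2(T_\varepsilon)}\le C\varepsilon$ and $a_i^2\in L^2$.

The difference $a_i-a_j=D_j-D_i$ is holomorphic on the chart. So the entries of $(a_i-a_j)^2$ are holomorphic $2$-forms. They are square integrable, because for such forms the right side of (3) is smooth on the chart. Now (6) shows that near $x$,
$$\|a\|_{L^2(T_\varepsilon)}\le C\varepsilon,\qquad a^2\in L^2,\qquad\Theta_0\in L^2. \tag{7}$$

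The Chern–Simons formula on $X_0$ reads
$$\operatorname{tr}(\Theta^2)-\operatorname{tr}(\Theta_0^2)=d\Psi,\qquad\Psi=\operatorname{tr}(a\wedge b),\qquad b=\Theta+\Theta_0-\tfrac13a^2 .$$
By (7), $b\in L^2$, and both $\Psi$ and $d\Psi$ are integrable near $x$. By (2) and (7),
$$\int|d\chi_\varepsilon|\,|\Psi|\,\omega^n\le\frac C\varepsilon\,\|a\|_{L^2(T_{2\varepsilon})}\|b\|_{L^2(T_{2\varepsilon})}\le C\|b\|_{L^2(T_{2\varepsilon})}\longrightarrow0 .$$

Let $\eta$ be any smooth $(2n-4)$-form supported near $x$, closed or not. Letting $\varepsilon\to0$ in $\int d(\chi_\varepsilon\Psi\wedge\eta)=0$ gives
$$\int d\Psi\wedge\eta=\int\Psi\wedge d\eta .$$
Near regular points of $M$, this identity is the ordinary Stokes theorem. By a partition of unity, it holds for every smooth $\eta$ with compact support in $M$. If $\eta$ is closed, the right side vanishes. ∎

## 5. Crossing the set of codimension three

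**Lemma 3.** *Let $n\ge3$. For every smooth $(2n-5)$-form $\gamma$ on $X$,*
$$\int\operatorname{tr}(\Theta^2)\wedge d\gamma=0 .$$

*Proof.* If $\gamma$ has compact support in $M$, apply Lemma 2 with $\eta=d\gamma$, and then Stokes' theorem on the orbifold $M$.

In general, a partition of unity and linearity reduce us to
$$\gamma=\varphi\,dy_1\wedge\dots\wedge dy_{2n-5}.$$
Here the $y_j$ are some of the real coordinates of a local embedding, and $\varphi$ is smooth with compact support in its domain. Let $y=(y_1,\dots,y_{2n-5})$. The compact set
$$K=y(Z'\cap\operatorname{supp}\varphi)\subset\mathbb R^{2n-5}$$
has measure zero, since $Z'$ is a countable union of manifolds of dimension at most $2n-6$.

Choose smooth functions $\theta_k:\mathbb R^{2n-5}\to[0,1]$ that vanish near $K$ and converge pointwise to $1$ off $K$. The form $\theta_k(y)\gamma$ has compact support in $M$. Its differential is $\theta_k(y)\,d\gamma$, because $\gamma$ already contains every $dy_j$. By the first case,
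$$\int\theta_k(y)\,\operatorname{tr}(\Theta^2)\wedge d\gamma=0 .$$
On the open subset of $X_0$ where $d\gamma\ne0$, the map $y$ is a submersion. So $\theta_k(y)\to1$ almost everywhere on that set. Since $\operatorname{tr}(\Theta^2)$ is integrable, dominated convergence finishes the proof. ∎

## 6. Proofs of the theorems

**Proof of Theorem B.** By (1), Lemma 2 and Lemma 3,
$$8\pi^2\,\Delta(\mathcal F)\cdot[\omega]^{n-2}=\int\operatorname{tr}(\Theta_0^2)\wedge\Omega=\int\operatorname{tr}(\Theta^2)\wedge\Omega=\int\operatorname{tr}(\Theta^2)\wedge\omega^{n-2}.$$
The form $\Theta$ is primitive of type $(1,1)$, so $*\Theta=-\Theta\wedge\omega^{n-2}/(n-2)!$. It is also skew-Hermitian, and therefore
$$\operatorname{tr}(\Theta^2)\wedge\omega^{n-2}=\frac{|\Theta|^2\,\omega^n}{n(n-1)} .$$
This proves the formula. ∎

**Proof of Theorem A.** The inequality is immediate from Theorem B. It remains to prove the equivalences.

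**1 ⇒ 2.** By Theorem B, $\Theta=0$. Let $B\subset X_{\rm reg}$ be a coordinate ball. The set $B\setminus Z$ is connected and simply connected. So evaluation at a point identifies the parallel sections of $E$ over $B\setminus Z$ with $M_r(\mathbb C)$, compatibly with products and adjoints.

These sections are holomorphic. Since $\mathcal F$ is reflexive, they extend to endomorphisms of $\mathcal F|_B$. The matrix units then give an isomorphism
$$\mathcal F|_B\cong\mathcal L\otimes\mathbb C^r,$$
where $\mathcal L$ is the image of the first diagonal unit. As a direct summand of $\mathcal F|_B$, the rank one sheaf $\mathcal L$ is reflexive. It is therefore invertible, because $B$ is smooth.

Thus $\mathcal F|_B$ is locally free and $\mathbb P(\mathcal F|_B)$ is trivialized. Two such trivializations differ by locally constant $*$-automorphisms of $M_r(\mathbb C)$, that is, by elements of $\mathrm{PU}(r)$.

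**2 ⇒ 3.** This is clear.

**3 ⇒ 1.** The representation gives a flat holomorphic connection on $E|_{X_{\rm reg}}$. In a holomorphic frame on a chart, its connection matrix is holomorphic outside a set of codimension at least two, so it extends by Hartogs' theorem. The connection is therefore orbifold-smooth and flat on $M$. Using it in (1) gives $\Delta(\mathcal F)\cdot[\omega]^{n-2}=0$. ∎
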